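# The differentials in the K-theory spectral sequence of a higher-rank graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boersema and Gillaspy constructed a spectral sequence for the K-theory of the real C\*-algebra of a k-graph with involution, and computed its E² page. We give a finite formula for d² in every rank. We also obtain the whole spectral sequence from a spectrum built from the factorization rules, and compute d³ in the complex case. It follows that complex K-theory is independent of the factorization rules for all one-vertex k-graphs, but depends on them for a 3-graph with two vertices. In rank two, real K-theory depends on how the involution acts on edges.

## 1. Introduction

Throughout, Λ is a row-finite k-graph without sources, $M_i(v,w)=|v\Lambda^{e_i}w|$, and γ is an involution of Λ. Write $H_p(\Lambda;G)$ for the homology of the Koszul complex of the operators $1-M_i^t$ on $\bigoplus_{\Lambda^0}G$, and $H_p(\Lambda)$ when $G=\mathbb Z$.

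### Previous results

Evans [Ev], using Kasparov's spectral sequence [Kas], obtained a spectral sequence from $H_*(\Lambda)$ to $K_*(C^*(\Lambda))$. Boersema and Gillaspy [BG] extended it to the real algebras $C^*_{\mathbb R}(\Lambda,\gamma)$. Their theorem determines E² and gives no information about the differentials. In [BG, §5] they ask whether the differentials can be computed combinatorially, and whether the action of γ on edges matters. Several of their examples are left with two possible answers. Further particular families were computed in [BBG, BV]. Barlak [Ba] studied the second differential for general $\mathbb Z^k$-actions on complex C\*-algebras.

For $k\le2$, complex K-theory does not depend on the factorization rules [Ev], and the groupoid of Λ satisfies Matui's HK conjecture [FKPS]. Independence for one-vertex k-graphs was conjectured in [BOS, Conjecture 5.11]. Fletcher, Gillaspy and Sims [FGS] reduced it to a connectedness problem. Bruce, Kubota and Takeishi [BKT] settled the case arising from integral dynamics.

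### New results

**Theorem A.** For every k and every (Λ,γ), the differential d² is given by the finite-dimensional formula (2.2). This computes E³ in every rank, and E^∞ in rank two.

**Theorem B.** There is a filtered spectrum $X=X(\Lambda)$, constructed from the paths of Λ and functorial for automorphisms, with $H_*(X;G)=H_*(\Lambda;G)$ and
$$K_*(C^*(\Lambda))\cong KU_*(X),\qquad KO_*(C^*_{\mathbb R}(\Lambda,\mathrm{id}))\cong KO_*(X).$$
From E² on, the spectral sequences of [Ev] and [BG] for these two algebras are the Atiyah–Hirzebruch spectral sequences of X. For arbitrary γ,
$$KO_*(C^*_{\mathbb R}(\Lambda,\gamma))\cong\pi_*(KU\wedge X)^{hC_2},$$
where $C_2$ acts by conjugation and γ. The spectral sequence is obtained by applying $(KU\wedge-)^{hC_2}$ to the filtration of X.

Let $Sq^2:H_p(\Lambda;\mathbb F_2)\to H_{p-2}(\Lambda;\mathbb F_2)$ be the operation (2.2) for $\gamma=\mathrm{id}$ and $q=1$.

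**Corollary C.**

1. In Evans' spectral sequence, $d^3=\mathfrak b\circ Sq^2\circ\mathrm{red}$, where red is reduction mod 2 and $\mathfrak b$ is the integral Bockstein. This computes E^∞ for $k\le4$, and it determines the K-groups of every finite 3-graph.
2. If ℓ is prime and $k\le2\ell-2$, then $K_i(C^*(\Lambda))_{(\ell)}\cong\bigoplus_{p\equiv i\ (2)}H_p(\Lambda)_{(\ell)}$.
3. If Λ has one vertex and $n_i$ edges of colour i, then $(K_0,[1],K_1)$ of $C^*(\Lambda)$ is that of $\mathcal O_{n_1}\otimes\dots\otimes\mathcal O_{n_k}$, where $\mathcal O_1=C(\mathbb T)$.

**Theorem D.**

1. There is a two-vertex 2-graph Γ with an involution α fixing both vertices, such that $C^*_{\mathbb R}(\Gamma,\alpha)$ and $C^*_{\mathbb R}(\Gamma,\mathrm{id})$ are not KK-equivalent.
2. There are two-vertex 3-graphs Λ and Λ′ with the same coloured skeleton, whose C\*-algebras are unital Kirchberg algebras, such that
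$$K_0(C^*(\Lambda))\cong\mathbb Z^4\oplus(\mathbb Z/2)^2,\qquad K_0(C^*(\Lambda'))\cong\mathbb Z^4 .$$
For Λ′ we have $d^3\ne0$, and the HK conjecture fails for its groupoid.

The rank in D(1) is minimal, by Boersema's theorem for 1-graphs recalled in [BG, §5]. In D(2) the rank is minimal by [Ev], and the number of vertices is minimal by C(3). To my knowledge these are the first examples of either kind. Theorem B identifies all the differentials homotopy-theoretically, but closed formulas are claimed only for d² and the complex d³.

## 2. The formula for d²

### The spectral sequence

Let $B=C^*(\Lambda\times_d\mathbb Z^k)$, with generators $s_{(\lambda,m)}$, vertex projections $p_{(v,m)}$ and translation action β. Let $B_{\mathbb R}$ be the fixed algebra of the conjugate-linear automorphism $\bar\gamma:s_{(\lambda,m)}\mapsto s_{(\gamma\lambda,m)}$. By [BG, §3], $B_{\mathbb R}\rtimes\mathbb Z^k$ is stably isomorphic to $C^*_{\mathbb R}(\Lambda,\gamma)$. Up to a shift by k, its K-theory is that of the mapping torus
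$$\mathcal M=\{f\in C(\mathbb R^k,B_{\mathbb R}):f(t+m)=\beta_m f(t)\}.$$

Kasparov's filtration consists of the sections supported near the p-skeleton of $\mathbb T^k$. Equivalently, it consists of the sections vanishing on the $(k-p-1)$-skeleton of the dual cubical structure. We use this second form. Thus $E^1_{p,q}$ is the group of equivariant cubical n-cochains on $\mathbb R^k$ with values in $KO_q(B_{\mathbb R})$, where $n=k-p$.

### Clifford modules

Put $A=\{f\in c_0(\Lambda^0):f(\gamma v)=\overline{f(v)}\}$. This is a direct sum of copies of ℝ and ℂ.

For $q\ge 0$, a *q-module* is a finite-dimensional ℤ/2-graded complex Hilbert space $x=\bigoplus_v x_v$ equipped with:

- an even antiunitary involution $\xi\mapsto\bar\xi$ carrying $x_v$ to $x_{\gamma v}$;
- q anticommuting odd self-adjoint unitaries that preserve each $x_v$ and commute with the involution.

A *trivialization* is one further such unitary, making x a $(q+1)$-module. By the classification of Clifford modules [ABS], every element of $KO_q(A)$ is the class of a q-module, and a module has class zero exactly when it has a trivialization. Let Πx denote x with the grading reversed and all odd operators negated. Then $[\Pi x]=-[x]$.

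Define
$$(T_ix)_w=\bigoplus_{e\in\Lambda^{e_i}w}x_{r(e)}\otimes e,\qquad\overline{\xi\otimes e}=\bar\xi\otimes\gamma e,$$
with operators acting on the first factor. The factorization rules give unitaries
$$\theta:T_jT_ix\to T_iT_jx,\qquad \xi\otimes e\otimes f\mapsto\xi\otimes f'\otimes e'\quad\text{when }ef=f'e'.$$

Let $x=(x_I)$ be a family of q-modules indexed by the n-element subsets of $\{1,\dots,k\}$. For $K=\{i_0<\dots<i_n\}$ put
$$(\delta x)_K=\bigoplus_{a=0}^n\ \bigoplus_{\varepsilon\in\{0,1\}}\Pi^{a+\varepsilon}T_{i_a}^{\varepsilon}\,x_{K\setminus i_a}.$$
On classes, δ is the Koszul differential $\sum_i(1-T_i)\,\omega_i\wedge$ on $KO_q(A)\otimes\bigwedge(\omega_1,\dots,\omega_k)$. After replacing subsets by their complements, this is, up to signs, the complex of [BG, §3.3]. Its n-th cohomology is therefore $E^2_{k-n,q}$.

For $K=\{i_0<\dots<i_{n+1}\}$, the summands of $(\delta\delta x)_K$ come in pairs
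$$\Pi^{a+\varepsilon}T_{i_a}^{\varepsilon}\,\Pi^{b-1+\varepsilon'}T_{i_b}^{\varepsilon'}x_I
\quad\text{and}\quad
\Pi^{b+\varepsilon'}T_{i_b}^{\varepsilon'}\,\Pi^{a+\varepsilon}T_{i_a}^{\varepsilon}x_I,$$
where $a<b$ and $I=K\setminus\{i_a,i_b\}$. Let F exchange the two members of each pair, using $\theta^{\pm1}$ if $\varepsilon=\varepsilon'=1$ and the identity otherwise, multiplied by
$$(-1)^{(a+\varepsilon)(b-1+\varepsilon')}.\tag{2.1}$$
The two members have opposite parity, so F is a trivialization of δδx. The sign (2.1) plays the role of the frame assignment in Lipshitz and Sarkar's Steenrod square on Khovanov homology [LS].

**Theorem A, precise form.** Let x represent a class in $E^2_{k-n,q}$. Choose trivializations $u=(u_K)$ of δx, and let δu be the induced trivialization of δδx. Then
$$\boxed{\,d^2[x]=\big[\ker(F+\delta u)\big]\in E^2_{k-n-2,\,q+1}\,}\tag{2.2}$$
where F is the additional Clifford generator on the kernel.

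For $q=0$ the answer has one component in ℤ/2 for each K and each γ-fixed vertex. That component is zero exactly when the orthogonal operator $F\cdot\delta u$ on the even part has determinant +1. Indeed, the kernel in (2.2) is the (−1)-eigenspace of $F\cdot\delta u$.

The odd rows of E² are killed by 2. Hence $2d^2=0$, and overall signs do not matter.

## 3. Proof of Theorem A

We compare the obstruction cocycle defining d² with the proposed formula, for an arbitrary separable real coefficient algebra D. Their difference is a universal linear operator, and two sign computations show that it is a coboundary.

### Cycles and null-homotopies

A *q-cycle* over D is a countably generated graded Hilbert D-module with q anticommuting odd self-adjoint unitaries and an odd self-adjoint contraction G. We require that G anticommute with the unitaries and that $1-G^2$ be compact. Homotopy classes of q-cycles form $KO_q(D)$. For external products we use the operator
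$$G_1\#G_2=G_1\hat\otimes1+(1-G_1^2)^{1/2}\hat\otimes G_2 .$$
This product is associative and distributes over direct sums.

A *null-homotopy* of x is a cycle over $C_0([0,1),D)$ restricting to x at 0. One exists exactly when $[x]=0$. A trivialization u anticommuting with G gives the null-homotopy $tu+\sqrt{1-t^2}\,G$.

Two null-homotopies u and u′ glue to a cycle over $C_0((-1,1),D)$. Denote its class by $\langle u,u'\rangle\in KO_{q+1}(D)$. This class is additive under direct sums, is negated by Π, and satisfies $\langle u,u'\rangle+\langle u',u''\rangle=\langle u,u''\rangle$.

For trivializations of a finite-dimensional module,
$$\langle u,u'\rangle=\pm[\ker(u+u')],\tag{3.1}$$
with a universal sign and with u as the additional generator (compare [BCLR]). To see this, note that the kernel is invariant under u and u′, and that
$$((1-t)u+tu')^2=(1-2t)^2+t(1-t)(u+u')^2.$$
On the complement of the kernel, u and u′ are therefore homotopic through trivializations. On the kernel the glued operator is $-tu$, which is, up to sign, the Bott suspension of the stated $(q+1)$-module.

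### Two cochains

Parametrize the cubes of $\mathbb R^k$ as
$$(m,I)=\Big\{m-\sum_a t_ae_{i_a}:0\le t_a\le1\Big\},\qquad m\in\mathbb Z^k,\quad I=\{i_0<i_1<\cdots\}.$$
Give the face $\tau=\{t_a=\varepsilon\}$ of a cube σ the parity $|\sigma:\tau|=a+\varepsilon$.

For a family of q-cycles $x_\tau$ indexed by n-cubes, put $(\delta x)_\sigma=\bigoplus_\tau\Pi^{|\sigma:\tau|}x_\tau$. Each n-face of an $(n+2)$-cube ρ occurs twice in $(\delta\delta x)_\rho$. Let $F=F_x$ exchange the two copies, with the sign (2.1).

Suppose that $[x]$ is a cocycle, and choose null-homotopies $u_\sigma$ of $(\delta x)_\sigma$. Our first $(n+2)$-cochain is
$$o'(x,u)=\langle F,\delta u\rangle .$$

The second is the obstruction cocycle. Let $b_\tau$ be the Bott cycle on the interior of τ, with coefficients in the Clifford algebra of $\mathbb R^n$, extended by zero. The cycle $\xi=\bigoplus_\tau b_\tau\#x_\tau$ on the n-skeleton represents $[x]$. We extend it over each $(n+1)$-cube σ as follows.

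- Suppose $n\ge1$, and let $\tau_0$ be the face $t_0=0$. On the sphere ∂σ, the cycles $b_\tau$ and $b_{\tau_0}\#\Pi^{|\sigma:\tau|}\mathbb R$ have the same class, because the signs $(-1)^{|\sigma:\tau|}$ are the incidence numbers up to a common sign. Fix homotopies between them once and for all on the standard cube. They give a homotopy from $\xi|_{\partial\sigma}$ to $b_{\tau_0}\#(\delta x)_\sigma$. Follow it by the null-homotopy $b_{\tau_0}\#u_\sigma$. Place the result on a collar of ∂σ, and extend by zero.
- Suppose $n=0$. Use the path $x_0\simeq x_0\oplus\Pi x_1\oplus x_1\simeq x_1$. The first step comes from the flip trivialization of $\Pi x_1\oplus x_1$, and the second from $u_\sigma$.

Define $o(x,u)(\rho)\in KO_{q+1}(D)$ by applying the connecting map of $(\rho,\partial\rho)$ to this extension. As an obstruction cochain, o is a cocycle. If $\mathbb Z^k$ acts on D and the data x, u are equivariant, the extension descends to the mapping torus. Then $o(x,u)$ represents $\pm d^2[x]$, by the definition of the spectral sequence of a filtration.

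An $\mathbb F_2$-linear combination c of n-faces of the standard l-cube defines an operator from n-cochains to l-cochains mod 2: on each l-cube, sum the values on the corresponding faces. Let $\eta$ be the generator of $KO_1(\mathbb R)$.

**Lemma 3.1.** There are a sign κ, depending only on n and q, and such an operator c with $l=n+2$, depending only on n, such that
$$o(x,u)=\kappa\,o'(x,u)+\eta\cdot c[x].$$

*Proof.* Work on one $(n+2)$-cube ρ. Replacing u by u′ changes o′ by $\delta\langle u,u'\rangle$. The two extensions over σ have difference class $\pm\langle u_\sigma,u'_\sigma\rangle$, by Bott periodicity. So o changes by $\kappa\,\delta\langle u,u'\rangle$ for a universal sign κ. Hence $\Delta=o-\kappa o'$ is independent of u.

Both constructions commute with direct sums and with homomorphisms of D. Applying them over $C([0,1],D)$ shows that Δ depends only on $[x]$. Thus Δ is a homomorphism from the cocycle group $Z^n(\rho;KO_q(D))$ to $KO_{q+1}(D)$.

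The augmented integral cochain complex of ρ is split exact, so this cocycle group is $Z^n(\rho;\mathbb Z)\otimes KO_q(D)$. Represent an elementary tensor by $x^0\#y$, where $x^0$ consists of finite-dimensional graded real vector spaces. Use the null-homotopies $u^0\#y$, where $u^0$ trivializes $\delta x^0$. Associativity of # gives
$$\Delta(x^0\#y)=\Delta(x^0)\cdot[y],\qquad \Delta(x^0)\in\{0,\eta\}.$$
Finally, $Z^n(\rho;\mathbb Z)$ is a direct summand of the cochain group. So $x^0\mapsto\Delta(x^0)$ extends to a functional c on all cochains. ∎

**Lemma 3.2.** We have $\delta c\delta=0$, and c vanishes on translation-invariant cochains.

*Proof.* Take $D=\mathbb R$ and $q=0$, with finite-dimensional x and trivializations u.

We first show that o′ is a cocycle. On δδδx,
$$\delta o'=\langle\delta F_x,\delta\delta u\rangle=\langle\delta F_x,F_{\delta x}\rangle+\langle F_{\delta x},\delta\delta u\rangle .$$
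The last two operators anticommute, so the last term vanishes by (3.1).

For the other term, fix a face of codimension three, given by coordinates $a_1<a_2<a_3$ and values $\varepsilon_1,\varepsilon_2,\varepsilon_3$. Put $s_i=a_i+\varepsilon_i$. The face occurs six times, once for each order of fixing the coordinates. The operator $F_{\delta x}$ exchanges the first two steps, with sign exponents
$$s_1(s_2-1),\qquad s_1(s_3-1),\qquad s_2(s_3-1).$$
The operator $\delta F_x$ exchanges the last two steps, with sign exponents
$$s_1+(s_2-1)(s_3-2),\qquad s_2+s_1(s_3-2),\qquad s_3+s_1(s_2-1).$$
The sum of the six exponents is even. On three copies of the same parity, the product of the two operators is therefore a signed 3-cycle of determinant +1. Thus $\delta o'=0$.

Since o is also a cocycle, $\delta c[x]=0$ for every integral cocycle x. In particular $\delta c\delta=0$.

Next consider $\mathbb T^{n+2}$ with constant coefficients. Let $x_\tau=\mathbb R$ for the n-cubes with one fixed set of directions, and $x_\tau=0$ otherwise. Let u be the flip wherever δx is nonzero. The torus splits stably into spheres, so its cochain differentials and its d² vanish. Hence $o=0$.

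The space $(\delta\delta x)_\rho$ consists of eight lines, and $F\cdot\delta u$ is a signed 4-cycle on the even ones. Exactly one of the four signs of F is negative, and exactly two of the four signs of δu are negative. The determinant is $(-1)(-1)(+1)=1$, so $o'=0$. Thus $c[x]=0$. These cochains span the invariant ones. ∎

**Lemma 3.3.** There are operators g and h of the same kind such that $c=g\delta+\delta h$.

*Proof.* Write the faces of a cube as words in $*,0,1$, where $*$ marks a free coordinate. Change basis to the letters $*$, $0$ and $\bullet=0+1$.

The map $L:w\mapsto w\delta$ sums over all ways of replacing one $*$ by $\bullet$. The map $R:w\mapsto\delta w$ sums over all ways of inserting one $\bullet$. They commute, square to zero, and preserve the number of zeros.

On the span of words containing a letter other than 0, the complex defined by L is exact: it is a sum of tensor powers of the exact complex $*\mapsto\bullet$. The complex defined by R is also exact. Indeed, fixing the letters other than $\bullet$ exhibits it as a sum of tensor powers of the exact complex $\bullet^j\mapsto(j+1)\bullet^{j+1}$, $j\ge0$.

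By Lemma 3.2, $LRc=0$. The same lemma shows that no word of c has two zeros, because invariant cochains read off exactly the coefficients of those words. So c is a sum of words with n stars and two other letters, not both 0.

We show by induction on n that every such element with $LRc=0$ lies in $\operatorname{im}L+\operatorname{im}R$. If $n=0$, then $Lc=0$, so $c\in\operatorname{im}L$. If $n>0$, exactness of R gives $Lc=Rc_1$, where $c_1$ has the same form with $n-1$ stars. Also $LRc_1=L^2c=0$. By induction $c_1=Lg_1+Rh_1$, with $g_1$ and $h_1$ homogeneous. Then $L(c+Rg_1)=0$, and exactness of L finishes the proof. ∎

Consequently, for every cocycle $[x]$,
$$o(x,u)=\kappa\,o'(x,u)+\delta(\eta\,h[x]).$$
The operator h commutes with translations. So for equivariant data, **o′ represents $\pm d^2[x]$**.

### Application to Λ

For a q-module x, let $j_m(x)$ be the real part of $\bigoplus_v x_v\otimes p_{(v,m)}B$, with $G=0$. This is a cycle over $B_{\mathbb R}$. The Cuntz–Krieger relations give natural unitaries
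$$j_m(T_ix)\to j_{m-e_i}(x),\qquad(\xi\otimes e)\otimes b\mapsto\xi\otimes s_{(e,m-e_i)}b.\tag{3.2}$$

Given a family $(x_I)$, assign $j_m(x_I)$ to the cube $(m,I)$. This family is equivariant, and (3.2) identifies its cubical coboundary at $(m,K)$ with $j_m((\delta x)_K)$. On classes, this assignment is the quasi-isomorphism of [BG, §3.3].

Applying (3.2) twice multiplies by $s_{(ef,\,m-e_i-e_j)}$, which depends only on the path $ef=f'e'$. So the two identifications of the module on a face of codimension two differ exactly by θ. The cubical operators F and δu therefore correspond to those of §2. Formula (2.2) now follows from (3.1). ∎

## 4. Changing the rules or the involution

**Proposition 4.1.** In each of the following situations the two E² pages are equal, and the two differentials d² differ by
$$\eta\sum_{i<j}S_{ij}^t\,\omega_i\omega_j .$$

1. Λ and Λ′ have the same coloured skeleton and trivial involutions. Here $S_{ij}(v,w)\in\mathbb F_2$ is the parity of the permutation $\theta'^{-1}\theta$ of the paths ef with colours i, j, range v and source w.
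2. We compare (Λ,γ) with (Λ,id), where γ fixes every vertex. Here $S_{ij}=P_iP_j-P_jP_i$, where $P_i(v,w)$ is the number of two-element γ-orbits in $v\Lambda^{e_i}w$.

*Proof.* (1) Use the same x and u for both graphs. The difference of the two cochains is $\langle F',F\rangle$. The operators F and F′ differ only on the pairs of summands with $\varepsilon=\varepsilon'=1$. At a vertex w, such a pair is a sum over v of a graded space of paths tensored with $(x_I)_v$, and both operators act only on the path factor. The term for v therefore contributes $\eta[(x_I)_v]$ if $\det(\theta'^{-1}\theta)=-1$, and zero otherwise. This argument applies to arbitrary real orthogonal maps θ and θ′ between the path spaces.

(2) On $\ell^2(v\Lambda^{e_i}w)$, let $U_i$ be 1 on the (+1)-eigenspace of γ and $\sqrt{-1}$ on its (−1)-eigenspace. It carries the standard real form to the one twisted by γ. After this identification, the only effect of γ is to replace θ by
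$$\theta'=(U_j\otimes U_i)^{-1}\theta\,(U_i\otimes U_j).$$
Thus $\det(\theta'^{-1}\theta)=(\sqrt{-1})^{W(v,w)}$, where
$$W=P_iM_j+M_iP_j-P_jM_i-M_jP_i .$$
Counting γ-fixed paths of degree $e_i+e_j$ in two ways shows that $M_i-2P_i$ and $M_j-2P_j$ commute. Expanding gives $W=2(P_iP_j-P_jP_i)$. Now apply the argument of (1). ∎

This removes the ambiguity in [BG, §4.1]. There Λ is a one-vertex 2-graph with odd numbers $m,n\ge3$ of edges of the two colours, and $g=\gcd(m-1,n-1)$. Its $\mathcal{CR}$ K-theory is shown to be a module called $S_g$ if $d^2_{2,1}\ne0$, and a module called $T_g$ otherwise.

**Corollary 4.2.** Define a permutation π by $\pi(e,f)=(e',f')$ when $ef=f'e'$. For every involution, the case $S_g$ occurs exactly when
$$\operatorname{sgn}(\pi)\,(-1)^{(m-1)(n-1)/4}=-1.$$

*Proof.* For $\pi=\mathrm{id}$ and $\gamma=\mathrm{id}$ this is Boersema's computation for $\mathcal O_m^{\mathbb R}\otimes\mathcal O_n^{\mathbb R}$, recorded in [BG, §4.1]. Apply Proposition 4.1, noting that 1×1 matrices commute. ∎

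## 5. The spectrum of a k-graph

We use the K-theory spectrum **K** of real C\*-algebras, regarding complex algebras as real ones. It is lax symmetric monoidal, homotopy invariant, stable, exact and continuous. It receives a natural map from the group completion of the groupoid of projections and partial isometries (see [LNS]). We also use Karoubi's descent theorem, $\mathbf K(D)\simeq\mathbf K(D\otimes\mathbb C)^{hC_2}$ [Kar].

### Construction

The following category is a version, for the skew product, of Li's permutative category of an ample groupoid [Li].

An object of 𝒞 is a finite sequence $a=((v_1,m_1),\dots,(v_r,m_r))$ in $\Lambda^0\times\mathbb Z^k$. For $m\ge m_1,\dots,m_r$ put
$$a(m)=\{(l,\lambda):\lambda\in v_l\Lambda^{m-m_l}\}.$$
By unique factorization, a source-preserving bijection $a(m)\to b(m)$ induces one $a(m')\to b(m')$ for every $m'\ge m$, by appending paths. The morphisms from a to b are the elements of the direct limit of these sets of bijections. Concatenation makes 𝒞 a permutative groupoid, with a strict action of $\mathbb Z^k\times\operatorname{Aut}\Lambda$.

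Let Y be its group completion spectrum. For a subcomplex $Z\subseteq\mathbb T^k$ with preimage $\tilde Z\subseteq\mathbb R^k$, and a spectrum V with $\mathbb Z^k$-action, write
$$\operatorname{Sec}(Z;V)=\operatorname{Map}_{\mathbb Z^k}(\tilde Z_+,V).$$
Define
$$X(\Lambda)=\Sigma^k\operatorname{Sec}(\mathbb T^k;Y),$$
filtered by the fibres of the restriction maps to the skeleta.

### Proof of Theorem B

The groupoid 𝒞 is the increasing union of the subgroupoids $\mathcal C_m$ of objects and morphisms defined at level m. Each $\mathcal C_m$ is equivalent to the groupoid of finite sets over $\Lambda^0$. The Barratt–Priddy–Quillen theorem gives
$$Y\simeq\operatorname*{colim}_m\bigvee_{\Lambda^0}\mathbb S,\tag{5.1}$$
where the step in direction $e_i$ induces $M_i^t$ on $\pi_0$.

Send an object a to the diagonal projection with entries $p_{(v_l,m_l)}$. Send a bijection $(l,\lambda)\mapsto(l',\mu)$ to the matrix whose $(l',l)$ entry is the sum of the corresponding terms
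$$s_{(\mu,m-d(\mu))}\,s_{(\lambda,m-d(\lambda))}^* .$$
By the Cuntz–Krieger relations, this is a well-defined symmetric monoidal functor to projections and partial isometries over B. It commutes with translations and intertwines γ with $\bar\gamma$. We obtain a $\mathbb Z^k\times C_2$-equivariant map
$$KU\wedge Y\to\mathbf K(\mathbb C)\wedge\mathbf K(B)\to\mathbf K(B).\tag{5.2}$$

Recall from [BG, §3.1] that B is the inductive limit of algebras $B_m\cong\bigoplus_v\mathcal K(\ell^2(\Lambda v))$. The functor carries $\mathcal C_m$ into matrices over $B_m$, and it carries $(v,m)$ to a minimal projection in the summand for v. So (5.2) is an equivalence at each level, and hence an equivalence. When $\gamma=\mathrm{id}$, the same argument over ℝ gives $KO\wedge Y\simeq\mathbf K(B_{\mathbb R})$. In general, descent gives $\mathbf K(B_{\mathbb R})\simeq(KU\wedge Y)^{hC_2}$.

Homotopy invariance and Mayer–Vietoris give equivalences
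$$\mathbf K(\mathcal M|_Z)\simeq\operatorname{Sec}(Z;\mathbf K(B_{\mathbb R})),$$
natural in Z, and likewise for B. Since $\operatorname{Sec}(Z;-)$ is a finite homotopy limit, it commutes with smash products and with homotopy fixed points. This proves the three formulas for K-theory, compatibly with the filtrations.

It remains to identify the spectral sequence of the filtered spectrum $E\wedge X$ for a spectrum E. By (5.1), $\pi_q(E\wedge Y)=\pi_qE\otimes K_0(B)$. Taking $E=HG$ gives $H_*(X;G)=H_*(\Lambda;G)$.

From E² on, the skeletal spectral sequence of $\operatorname{Sec}(\mathbb T^k;V)$ agrees with the one defined by the Postnikov filtration of V. This is the standard comparison of [Ma]; see also [GM, Appendix B]. By (5.1), $\tau_{\ge q}(E\wedge Y)=(\tau_{\ge q}E)\wedge Y$. Our spectral sequence is therefore that of the filtration $(\tau_{\ge q}E)\wedge X$, which is the Atiyah–Hirzebruch spectral sequence. ∎

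### Proof of Corollary C

A stable mod 2 cohomology operation is a map of Eilenberg–Mac Lane spectra, so it acts on $\pi_*(H\mathbb F_2\wedge X)$, lowering degree. The first Atiyah–Hirzebruch differentials are induced in this way by k-invariants. We use three classical ones:

- between $\pi_1KO$ and $\pi_2KO$ it is $Sq^2$;
- between $\pi_0KU$ and $\pi_2KU$ it is $\mathfrak b\,Sq^2\,\mathrm{red}$;
- between $\pi_0$ and $\pi_2$ of $KU/2$ it is $Q=Sq^1Sq^2+Sq^2Sq^1$.

**(1)** By Theorem B and the first fact, the operation $Sq^2$ of §1 is the Steenrod operation of X. The second fact gives the formula for d³. For $k\le4$ there is no room for any other differential.

For a finite 3-graph, $H_3$ is free, so $K_1\cong H_1\oplus\ker(d^3|_{H_3})$. The algebra $C^*(\Lambda)\otimes\mathcal O_{m+1}$ is a 4-graph algebra. Its E^∞ page gives the order of its $K_0$-group, which is $|K_0/mK_0|\cdot|K_1[m]|$ by the Künneth formula. So we know $|K_0/mK_0|$ for all m. These numbers determine the finitely generated group $K_0$.

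**(2)** By Adams' splitting, $KU_{(\ell)}\simeq\bigvee_{j=0}^{\ell-2}\Sigma^{2j}E$, where $\pi_*E=\mathbb Z_{(\ell)}[v^{\pm1}]$ and $|v|=2\ell-2$. The differentials for E have length at least $2\ell-1>k$, so they vanish. An extension problem occurs only when $k=2\ell-2$, and then its quotient is $H_k(\Lambda)_{(\ell)}$. It splits, because $H_k(\Lambda)$ is a subgroup of a free abelian group.

**(3)** We use spectra of units, in the spirit of Dadarlat and Pennig [DP]. Put $N=n_1\cdots n_k$. By (5.1), $Y\simeq\mathbb S[1/N]$, with the object $(v,0)$ corresponding to 1. The action on $KU\wedge Y$ is therefore classified by a composite of based maps
$$\mathbb T^k\to BGL_1(\mathbb S[1/N])\to BGL_1(KU[1/N]).$$
The second map is an infinite loop map.

The torus splits stably into spheres. Hence based homotopy classes of maps from $\mathbb T^k$ to an infinite loop space W form the group $\bigoplus_{\emptyset\ne I\subseteq\{1,\dots,k\}}\pi_{|I|}W$, naturally for infinite loop maps. For $j\ge2$, our second map induces on $\pi_j$ the homomorphism
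$$\pi_{j-1}\mathbb S[1/N]\to\pi_{j-1}KU[1/N].$$
This is zero, since the source is finite and the target is torsion-free.

The based homotopy class of the composite thus depends only on the action on $\pi_0Y$, that is, only on $n_1,\dots,n_k$. So $KU\wedge Y$ is equivariantly equivalent to the corresponding spectrum for the product graph, by an equivalence preserving $1\in\pi_0$. This gives the isomorphism of K-groups. It preserves the class of the unit, which is the image of 1 under the edge map $K_0(B)\to K_0(C^*(\Lambda))$. ∎

## 6. Proof of Theorem D

### A 2-graph with dihedral symmetry

Put
$$J=\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad E=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\text{so that}\quad EJ+JE\equiv\begin{pmatrix}0&1\\1&0\end{pmatrix}\pmod 2.\tag{6.1}$$
Take the skeleton with vertices 1, 2 and matrices $M_1=I+6J$ and $M_2=I+2J$.

Let $V=\langle\alpha_1,\alpha_2\rangle\cong(\mathbb Z/2)^2$ fix the vertices and act on edges as follows.

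- *Colour 1.* At each vertex v choose a pair $A_v$ of loops. The generator $\alpha_v$ exchanges them, and the other generator fixes them. All remaining edges are fixed.
- *Colour 2.* One loop at each vertex is fixed. For each ordered pair of vertices, the two remaining edges form a copy of the two-element V-set Z on which both generators act nontrivially.

Label the edges symmetrically in 1 and 2, and let τ be the involution exchanging these labels. Then $\tau\alpha_1\tau=\alpha_2$, so $V\rtimes\langle\tau\rangle$ acts on the skeleton.

Let $C_{vw}$ be the V-set of edges of colour 1 with range v and source w. The two-edge paths with range v and source w, in colour orders 12 and 21 respectively, form the V-sets
$$C_{vw}\sqcup11Z\sqcup(A_v\times Z)\qquad\text{and}\qquad C_{vw}\sqcup11Z\sqcup(Z\times A_w).$$
Both $A_v\times Z$ and $Z\times A_w$ are free transitive V-sets, so the two displayed sets are isomorphic.

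Choose V-equivariant bijections for $v=1$, and transport them by τ to $v=2$. In rank two any such bijections define a 2-graph [KP, §6]. We obtain a 2-graph Γ on which τ and $\alpha:=\alpha_1$ act as automorphisms. The orbit matrices of α are $P_1=E$ and $P_2=J$.

### Part (1)

Let γ be id or α. In both cases
$$E^2_{2,0}=\mathbb Z\cdot x\quad\text{with }x=(1,-1),\qquad E^2_{0,1}=\mathbb F_2^2 .$$
The differential $d^2_{\mathrm{id}}$ commutes with τ, and $\tau x=-x$. Hence $d^2_{\mathrm{id}}x$ is 0 or (1,1). By Proposition 4.1(2) and (6.1),
$$d^2_\alpha x=d^2_{\mathrm{id}}x+(1,1).$$
So exactly one of the two differentials vanishes on x.

The rows $q=-1$ and $q=-2$ are zero, so $KO_0=E^\infty_{0,0}$ is generated by the vertex projections. Its image under η is therefore
$$E^\infty_{0,1}=\mathbb F_2^2/\langle d^2x\rangle\subseteq KO_1 .$$
This group has order 4 for one involution and order 2 for the other. A KK-equivalence commutes with η, so the two algebras are not KK-equivalent. ∎

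### Part (2)

**The graphs.** Let $g_1,\dots,g_9$ be automorphisms of Γ. For a word w in the letters $1,\dots,9$, let $g_w$ be the corresponding product. The pairs $(\lambda,w)$ with $\lambda\in\Gamma$ form a category, with
$$r(\lambda,w)=r(\lambda),\qquad s(\lambda,w)=g_w^{-1}s(\lambda),\qquad(\lambda,w)(\mu,w')=(\lambda\,g_w(\mu),ww').$$
Give $(\lambda,w)$ the degree $(d(\lambda),|w|)$. Unique factorization in Γ and in the free monoid shows that this is a 3-graph.

Let Λ and Λ′ be given by the lists
$$(1,1,1,1,1,\tau,\tau,\tau,\tau)\qquad\text{and}\qquad(\alpha,1,1,1,1,\tau,\tau,\tau,\tau).$$
Since α fixes the vertices, the two graphs have the same skeleton, with $M_3=I+4J$. Their rules differ only in that moving the letter 1 past an edge applies α in Λ′. In Proposition 4.1(1) we therefore have
$$S_{12}=0,\qquad S_{13}=E,\qquad S_{23}=J.\tag{6.2}$$

**The algebras are Kirchberg algebras.** Both graphs are strongly connected. If a strongly connected finite k-graph is not aperiodic, there is a bijection between its paths of two distinct degrees [HLRS, §5]. Here the number of paths of degree m is $2\cdot13^{m_1}5^{m_2}9^{m_3}$, which determines m. So both graphs are aperiodic, and their algebras are simple and nuclear [KP]. Every vertex has a loop with an entrance, so the algebras are purely infinite [Si, §8].

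**Homology.** The Koszul differential is $-J(6\omega_1+2\omega_2+4\omega_3)$. A unimodular change of the $\omega_i$ turns it into $2J\omega_1$. Since $\ker 2J\cong\mathbb Z$ and $\operatorname{coker}2J\cong\mathbb Z\oplus\mathbb Z/2$, we get
$$H_0=\mathbb Z\oplus\mathbb Z/2,\quad H_1=\mathbb Z^3\oplus(\mathbb Z/2)^2,\quad H_2=\mathbb Z^3\oplus\mathbb Z/2,\quad H_3=\mathbb Z .$$

By Corollary C(1), $d^3:H_3\to H_0$ has torsion image. For both graphs it follows that $K_1\cong\mathbb Z^4\oplus(\mathbb Z/2)^2$. There is also an exact sequence
$$0\to H_0/\operatorname{im}d^3\to K_0\to H_2\to0 .$$
So $K_0$ has rank 4, and its torsion subgroup has order dividing 4. It remains to find $t=\dim_{\mathbb F_2}K_0[2]$.

**Counting mod 2.** By the universal coefficient sequence, the two K-groups with ℤ/2 coefficients have orders whose product is $2^{12+2t}$.

The Koszul differential vanishes mod 2, so
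$$H_*(X;\mathbb F_2)=\mathbb F_2^2\otimes\textstyle\bigwedge(\omega_1,\omega_2,\omega_3)$$
has dimension 16. In the Atiyah–Hirzebruch spectral sequence for $KU/2$, the only possible differential is $Q:H_3(X;\mathbb F_2)\to H_0(X;\mathbb F_2)$. Hence $12+2t=16-2\operatorname{rank}Q$, that is,
$$t=2-\operatorname{rank}Q .$$
For both graphs, $Sq^1$ is half the integral differential, reduced mod 2:
$$Sq^1=J(\omega_1+\omega_2).$$

**The graph Λ.** The automorphism τ commutes with every entry of the first list, so it acts on Λ and on $X(\Lambda)$. Thus $Sq^2$ commutes with $J=1+\tau$.

Multiplication by $\omega_i$ is also induced by a map of spectra. Indeed, X is a module over $\operatorname{Map}(\mathbb T^k_+,\mathbb S)$, and $\omega_i$ comes from the stable cohomotopy class of the i-th projection $\mathbb T^k\to S^1$. So $Sq^2$ commutes with each $\omega_i$.

It follows that $Sq^2$ commutes with $Sq^1$, so $Q=0$. Therefore $t=2$ and $K_0(C^*(\Lambda))\cong\mathbb Z^4\oplus(\mathbb Z/2)^2$.

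**The graph Λ′.** By Proposition 4.1 and (6.2), passing to Λ′ changes $Sq^2$ by $E\omega_1\omega_3+J\omega_2\omega_3$. So for Λ′,
$$Q=\big[J(\omega_1+\omega_2),\ E\omega_1\omega_3+J\omega_2\omega_3\big]=(JE+EJ)\,\omega_1\omega_2\omega_3 .$$
This has rank 2 by (6.1). Therefore $t=0$ and $K_0(C^*(\Lambda'))\cong\mathbb Z^4$.

Since $H_0$ has torsion and $K_0$ has none, $d^3\ne0$. Finally, $H_*(\Lambda')$ is the homology of the groupoid of Λ′ [FKPS]. The HK conjecture would give $K_0\cong H_0\oplus H_2=\mathbb Z^4\oplus(\mathbb Z/2)^2$, which is false. ∎
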